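\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Lattice models for the Boltzmann equation]{The exact order of consistency of lattice models for the Boltzmann equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In the Boltzmann equation $\partial_t f+v\cdot\nabla_x f=Q(f,f)$ for a rarefied gas, the collision operator $Q$ acts on the velocity variable alone. We take the velocities in $\R^2$, which we identify with $\C$. A collision is described by two vectors $w,w'$ of equal length. The incoming velocities are $v$ and $v_*=v+2w$, and the outgoing ones are $v'=v+w+w'$ and $v_*'=v+w-w'$. Let $\theta$ be the angle from $w$ to $w'$, let $q\ge0$ be the collision kernel, and put
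\[
 g_v(w,w')=q(|w|,\cos\theta)\big(f(v')f(v_*')-f(v)f(v_*)\big).
\]
If the circle is given total mass one, then $Q(f,f)(v)=4I(g_v)$, where
\[
 I(F)=\frac1{2\pi}\int_{\C}\int_{-\pi}^{\pi}F(w,e^{i\theta}w)\,d\theta\,dw .
\]

A discrete velocity model on $h\Z^2$ replaces this integral by a sum over collisions between lattice points. We call $(w,w')=(h\zeta,h\zeta')$ a \emph{node} if $\zeta,\zeta'\in\Z^2$ and $|\zeta|=|\zeta'|>0$. The simplest model gives the same weight to all points of a circle. If $r(n)$ is the number of lattice points with $|\zeta|^2=n$, it reads
\[
 Q^h(f,f)(v)=4I_h(g_v),\qquad
 I_h(F)=h^2\sum_{|\zeta|=|\zeta'|>0}\frac{F(h\zeta,h\zeta')}{r(|\zeta|^2)} .
\]
The model is \emph{consistent} if $Q^h-Q\to0$ as $h\to0$. Throughout the paper
\[
 0<h\le\tfrac12,\qquad L=\log h^{-2}.
\]

Consistency of the corresponding model in dimensions three and higher is due to Palczewski, Schneider and Bobylev \cite{PSB}. The planar case was settled by Fainsilber, Kurlberg and Wennberg \cite{FKW}, for $g_v$ of class $C^2$. They estimate the mean of $|S(n,k)|$, where
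\[
 S(n,k)=\sum_{|\zeta|^2=n}e^{ik\arg\zeta},
\]
by a method close to those of \cite{KK} and \cite{EH}. The error that this gives is at best of order $L^{-(1-2/\pi)}$, and $1-2/\pi=0.363\ldots$. We know of no better bound for this model.

We answer two questions. What is the true size of the error? And how small can it be made by changing the weights?

For the first question we assume that
\begin{equation}\label{hyp}
 q=|w|^{\gamma}\,|\sin\theta|^{-\nu}\,q_0(|w|,\cos\theta),\qquad (1+|v|^2)^{N/2}f\in C^{\sigma}(\R^2).
\end{equation}
Here $q_0\ge0$ is bounded and uniformly H\"older continuous, $C^\sigma$ is the Banach space $C^{0,\sigma}$ or $C^{1,\sigma-1}$, and
\[
 0<\sigma\le2,\qquad 0\le\nu<1+\sigma,\qquad \gamma>-2-\sigma,\qquad N>2+\gamma+\sigma .
\]
Thus any H\"older exponent is enough when $\nu\le1$, and $\sigma=2$ covers the whole non-cutoff range $1<\nu<3$. Collisions with $\sin\theta=0$ are trivial, and we put $g_v=0$ there. When necessary, $Q$ is a principal value at $\sin\theta=0$ and $w=0$.

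\begin{thm}\label{main}
Assume \eqref{hyp}. There are quadratic operators $Q_0,Q_1,\dots$, independent of $h$, such that for every $J\ge1$, locally uniformly in $v$,
\[
 Q^h(f,f)(v)=Q(f,f)(v)+\sum_{j=0}^{J-1}\frac{Q_j(f,f)(v)}{L^{j+1/2}}+O\big(L^{-J-1/2}\big).
\]
If $q\not\equiv0$, then for each $v$ we have $Q_0(f,f)(v)\ne0$ on an open dense set of the nonnegative functions $f$ satisfying \eqref{hyp}.
\end{thm}

The order of consistency is therefore exactly $(\log 1/h)^{-1/2}$, and no amount of smoothness improves it. The gain over \cite{FKW} comes from summing over both $\zeta$ and $\zeta'$ before taking absolute values. The leading coefficient is computed in Theorem~\ref{equi}.

For the second question, attach a weight $W(x)$ to each node $x$, and put $I_W(F)=\sum_xW(x)F(x)$. We call $W$ \emph{symmetric} if it is invariant under the group $\mathcal G$ generated by $(w,w')\mapsto(w',w)$ and $(w,w')\mapsto(-w,-w')$. For nonnegative symmetric weights, the usual changes of variables show that the operator $4I_W(g_v)$ conserves mass, momentum and energy and satisfies the $H$-theorem.

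We use the coordinates
\[
 (\rho,a,b)=(\log|w|,\arg w,\arg w')\in\X=\R\times(\R/2\pi\Z)^2 .
\]
For an integer $m\ge1$ put $\tau_m=\min(2m/3,\,m/2+1)$ and
\[
 \varepsilon_m(h)=\begin{cases}(h^2/L)^{m/3},& m\le5,\\ h^{m/2+1},& m\ge6.\end{cases}
\]
Fix $\omega>\tau_m-2$. Let $\mathcal B_m$ be the set of $F\in C^m(\X)$ whose partial derivatives of order $0,\dots,m$ are bounded by $\min(|w|^{\omega},|w|^{-3})$.

\begin{thm}\label{opt}
There are constants $c,C>0$, depending on $m$ and $\omega$, with the following properties for all small $h$.
\begin{enumerate}
\item[(a)] There are positive symmetric weights such that $|I_W(F)-I(F)|\le C\varepsilon_m(h)$ for all $F\in\mathcal B_m$.
\item[(b)] There is a compactly supported $F\in\mathcal B_m$ which vanishes at every node and has $I(F)\ge c\,\varepsilon_m(h)$. Hence no weights, of either sign, do better.
\end{enumerate}
\end{thm}

For $m=2$, the regularity assumed in \cite{FKW}, we may take $\omega=0$. Then $\mathcal B_2$ contains a multiple of every $C^2$ function of $(w,\theta)$ whose derivatives of order at most two are $O(|w|^{-5})$. The optimal order for this class is $h^{4/3}(\log1/h)^{-2/3}$. For collision integrands the condition at $w=0$ can be dropped, whatever $m$ is.

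\begin{cor}\label{coll}
Let $q=|w|^\gamma q_0(\cos\theta)$ with $\gamma\ge0$ and $q_0\ge0$ smooth, and let $m\ge1$. There are nonnegative symmetric weights, depending only on $h$, $m$ and $q$, such that
\[
 4I_W(g_v)=Q(f,f)(v)+O(\varepsilon_m(h)),
\]
locally uniformly in $v$, whenever $f$ and its derivatives up to order $m$ are continuous and rapidly decreasing.
\end{cor}

Section~\ref{sec:nt} collects the number theory. Sections~\ref{sec:eq} and~\ref{sec:p1} prove Theorem~\ref{main}. Section~\ref{sec:gaps} estimates the gaps between the nodes, and Section~\ref{sec:p2} deduces Theorem~\ref{opt} and Corollary~\ref{coll}. Section~\ref{sec:rem} contains remarks, including what is left open.

Other weights have been considered before, and a power of $h$ is not in itself new. Rogier and Schneider \cite{RS} discretize the angle with Farey fractions, and Panferov and Heintz \cite{PH} start from Carleman's representation. Mouhot, Pareschi and Rey \cite{MPR} keep only lattice directions of small height. Brechtken \cite{Br}, and Brechtken and Sasse \cite{BS}, construct lattice discretizations of high order. What Theorem~\ref{opt} adds is the exact optimal order for each $m$, attained with positive weights. The principle that the best error for given nodes is governed by a moment of the distance to the nearest node is due to Krieg and Sonnleitner \cite{KS}. Our task is to evaluate that moment.

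\section{Number theoretic background}\label{sec:nt}

\subsection{From nodes to Gaussian integers}

If $\alpha,\beta$ are nonzero Gaussian integers, then $h(\alpha\beta,\alpha\bar\beta)$ is a node. The converse holds up to a factor of two.

\begin{lem}\label{count}
Every node has the form $\frac h2(\alpha\beta,\alpha\bar\beta)$ with $\alpha,\beta\in\Z[i]$. For $R>0$ and $0<\eta\le1$ we have $I_h(1_{|w|\le R})\ll R^2$, and the number of nodes with $|w|\le R$ and $0<|\sin\theta|\le\eta$ is
\[
 \ll\eta\,(R/h)^2\log(2+R/h).
\]
\end{lem}

\begin{proof}
We can write $\zeta'/\zeta=\bar\beta/\beta$ with $\beta=\beta_1+i\beta_2$ and $\beta_1,\beta_2$ coprime integers. Indeed, take a rational multiple of $1+\zeta/\zeta'$, or $\beta=i$ if this is zero. Since $\beta\mid\zeta\bar\beta$ and $\gcd(\beta,\bar\beta)\mid2$, the number $\alpha=2\zeta/\beta$ is a Gaussian integer.

The first bound counts the nonzero lattice points of a disc. For the second, note that $|\sin\theta|=2|\beta_1\beta_2|/|\beta|^2$. If $\max|\beta_i|=B$, then $1\le\min|\beta_i|\le\eta B$. So there are $O(\eta B)$ choices of $\beta$ and $O((R/hB)^2)$ choices of $\alpha$. Now sum over $B\le2R/h$.
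\end{proof}

\subsection{Hecke $L$-functions}

The sum $S(n,k)$ vanishes unless $4\mid k$. The function $\lambda_k(n)=S(n,4k)/4$ is real and multiplicative, and $|\lambda_k|\le\lambda_0=r/4$. The series $Z_k(s)=\sum\lambda_k(n)n^{-s}$ is the Hecke $L$-function of the character $(\zeta/|\zeta|)^{4k}$. We need Hecke's analytic continuation, the convexity bound and the classical zero-free region. A wider region is proved in \cite{Col}.

\begin{thm}\label{hecke}
The function $Z_k$ is entire for $k\ne0$, and $Z_0$ has a single simple pole, at $s=1$, with residue $\pi/4$. Apart from the polar part, $Z_k(s)\ll|k|+|\Im s|+3$ for $\Re s\ge3/4$. There is an absolute $c_0>0$ such that $Z_k(s)\ne0$ for $\Re s\ge1-c_0/\log(|k|+|\Im s|+3)$.
\end{thm}

The series that governs $I_h$ is
\[
 D_{k,l}(s)=\sum_{r(n)>0}\frac{\lambda_k(n)\lambda_l(n)}{\lambda_0(n)}\,n^{-s}.
\]

\begin{lem}\label{fact}
We have $D_{k,l}=Z_{k+l}^{1/2}Z_{k-l}^{1/2}H_{k,l}$, where $H_{k,l}$ is holomorphic and bounded in $\Re s\ge3/4$, uniformly in $k,l$. For $k\ge1$, the limit
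\[
 \mathfrak c_k=\lim_{s\downarrow1}(s-1)^{1/2}D_{k,k}(s)
\]
exists and is positive.
\end{lem}

\begin{proof}
If $p\equiv1\pmod4$, then $\lambda_k(p)=2\cos4k\theta_p$, where $\theta_p$ is the argument of a Gaussian prime dividing $p$. Hence the coefficient of $p^{-s}$ in $D_{k,l}$ is $\frac12(\lambda_{k+l}(p)+\lambda_{k-l}(p))$. The same is true for $p\equiv3\pmod4$, where both are $0$, and for $p=2$, where both are $(-1)^{k+l}$. The coefficient of $p^{-js}$ is at most $j+1$ in modulus. So the Euler factors of $H_{k,l}$ are $1+O(p^{-3/2})$.

The Euler factors of $D_{k,k}$ at $s=1$ are at least $1$, so $H_{k,k}(1)\ne0$. Also $Z_{2k}(1)\ne0$. The limit is therefore nonzero, and it is clearly nonnegative.
\end{proof}

\subsection{Three classical inequalities}\label{sec:ineq}

Write $e(x)=e^{2\pi ix}$.

\emph{Markov.} A polynomial $P$ of degree $n$ satisfies $\max|P'|\le(n^2/y_0)\max|P|$ on $[-y_0,y_0]$.

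\emph{Van der Corput} \cite[Theorem 2.9]{GK}. For every $B$ there is a $\delta>0$ such that, for $Y\ge1$, $0<|T|\le Y^B$ and $X\le Y$,
\[
 \sum_{1\le j\le X}e\Big(\frac{TY}{Y+j}\Big)\ll_B Y^{1-\delta}+\frac Y{|T|}.
\]

\emph{Erd\H os--Tur\'an--Koksma} \cite[Theorem 1.21]{DT}. Let $K\ge2$. If the average of $e(n\cdot x_j)$ over a finite sequence $(x_j)$ in $\R^2/\Z^2$ has modulus at most $\eta$ whenever $0<|n|_\infty\le K$, then the discrepancy of the sequence is $O(K^{-1}+\eta\log^2K)$.

\section{Equidistribution of pairs of lattice points}\label{sec:eq}

Let $\vartheta$ denote either the constant $1$ (the \emph{regular} case) or $|\sin\theta|$ (the \emph{singular} case). Put $\Omega_R=\{|\rho|\le\log R,\ \vartheta\ge1/R\}$. We call $F$ \emph{admissible}, with exponent $0<\kappa<1$ and constant $A$, if $F=0$ where $\vartheta=0$, and
\begin{align}
 |F|&\le A\,|w|^{-2}e^{-\kappa|\rho|}\,\vartheta^{\kappa-1},\label{A1}\\
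 |F(x)-F(y)|&\le A\,R^{1/\kappa}|x-y|^{\kappa}\qquad(x,y\in\Omega_R,\ R\ge2).\label{A2}
\end{align}

\begin{thm}\label{equi}
There are linear functionals $E_j$, with $E_j(F)\ll_{j,\kappa}A$, such that for admissible $F$ and every $J\ge1$,
\[
 I_h(F)=I(F)+\sum_{j<J}E_j(F)L^{-j-1/2}+O_{J,\kappa}\big(AL^{-J-1/2}\big).
\]
In the regular case,
\begin{equation}\label{E0}
 E_0(F)=\frac{16}{\pi^{3/2}}\sum_{k\ge1}\mathfrak c_k\,I(F\cos4ka\,\cos4kb),
\end{equation}
where the series is summed with the factors $(1-4k/K)_+^2$, $K\to\infty$.
\end{thm}

Since $I_h$ is a positive measure, it follows that $I_h(F)\to I(F)$ for every almost everywhere continuous $F$ that satisfies \eqref{A1} with $\vartheta=1$.

We begin with trigonometric polynomials, for which we use the Selberg--Delange method \cite[Ch.~II.5]{Te}. For $K\ge3$, let $\mathcal T_K$ be the set of functions
\[
 G=\sum_{|k|,|l|\le K}G_{k,l}(\rho)\,e^{i(ka+lb)}
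\]
with $G_{k,l}$ supported in $|\rho|\le\log K$ and $\|G_{k,l}\|_{C^3}\le K^5$.

\begin{prop}\label{band}
For $G\in\mathcal T_K$ there are numbers $E_j(G)$, with $E_0(G)$ given by \eqref{E0}, such that for all $n\ge1$ and $L\ge\log^2K$,
\[
 \Big|I_h(G)-I(G)-\sum_{j<n}E_j(G)L^{-j-1/2}\Big|\le K^C\Big(\Big(\frac{Cn\log K}{L}\Big)^n+e^{-c\sqrt L}\Big).
\]
The constants $C,c>0$ are absolute.
\end{prop}

\begin{proof}
Put $\Phi_{k,l}(s)=2\int G_{4k,4l}(\rho)e^{2s\rho}d\rho$. This function is entire, and it is $O(K^C(1+|s|)^{-3})$ for $0\le\Re s\le2$. Moreover $\pi\Phi_{k,l}(1)=I(Ge^{-4i(ka+lb)})$. The sum of $e^{4i(ka+lb)}/r(n)$ over the nodes with $|\zeta|^2=n$ is $4\lambda_k(n)\lambda_l(n)/\lambda_0(n)$. Hence, by Mellin inversion,
\[
 I_h(G)=\sum_{k,l}\frac4{2\pi i}\int_{\Re s=2}D_{k,l}(s)\Phi_{k,l}(s)e^{(s-1)L}\,ds .
\]

Move the contour to the curve $\Re s=1-c_1/\log(K+|\Im s|)$, with $c_1$ small, and put $\eta=c_1/\log K$. By Theorem~\ref{hecke} and Lemma~\ref{fact}, the integrals along the curve contribute
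\[
 \ll K^C\int_0^\infty\exp\Big(-\frac{c_1L}{\log(K+t)}\Big)\frac{dt}{(1+t)^2}\ll K^Ce^{-c\sqrt L},
\]
as one sees by splitting at $t=e^{\sqrt L}$.

If $k\ne\pm l$, we meet no singularity. If $k=l=0$, then $D_{0,0}=Z_0$, and the pole contributes $I(G)$. If $k=\pm l\ne0$, then $D_{k,l}(s)=(s-1)^{-1/2}Y_k(s)$. Here $Y_k$ is holomorphic and $O(K^C)$ in $|s-1|\le2\eta$, and $Y_k(1)=\mathfrak c_{|k|}$. The two sides of the cut $[1-\eta,1]$ contribute in total
\[
 \int_0^\eta y^{-1/2}\Psi(y)e^{-yL}dy,\qquad \Psi(y)=\frac4\pi\sum_{k=\pm l\ne0}Y_k(1-y)\Phi_{k,l}(1-y).
\]
The Taylor coefficients of $\Psi$ satisfy $\psi_j\ll K^C(2\eta)^{-j}$. Therefore
\[
 \Psi(y)1_{y\le\eta}-\sum_{j<n}\psi_jy^j\ll K^C(y/\eta)^n\qquad\text{for all }y>0 .
\]
Integrate this against $y^{-1/2}e^{-yL}$ and use $\Gamma(n+\frac12)\le n^n$. We obtain the estimate with $E_j(G)=\Gamma(j+\frac12)\psi_j$. For $j=0$ this is \eqref{E0}.
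\end{proof}

The factor $K^C$ is too large for H\"older functions. We remove it with Markov's inequality. This device is borrowed from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} in random matrix theory.

\begin{prop}\label{markov}
Let $G\in\mathcal T_K$ and $\varepsilon\ge1/K$. Suppose that $|I_h(G)-I(G)|\le\varepsilon L$ for all $h\le\frac12$. Then for all $J\ge1$ and $h\le\frac12$,
\[
 \sum_{j<J}|E_j(G)|+L^{J+1/2}\Big|I_h(G)-I(G)-\sum_{j<J}E_j(G)L^{-j-1/2}\Big|\ll_J\varepsilon(\log K)^{C_J}.
\]
\end{prop}

\begin{proof}
Take $n=\lceil B\log K\rceil$, with $B$ large in terms of $J$, and put $P(y)=\sum_{j<n}E_j(G)y^{2j+1}$. For $L\ge n^2$, the bound in Proposition~\ref{band} is at most $K^C(e^{-n}(n^2/L)^n+e^{-c\sqrt L})$. Hence
\begin{equation}\label{polyapprox}
 I_h(G)-I(G)-P(L^{-1/2})\ll_J\varepsilon\,(n^2/L)^{J+1}\qquad(L\ge n^2).
\end{equation}
With the hypothesis, this gives $y^2P(y)\ll_J\varepsilon$ for $0<y\le1/n$. Since $P$ is odd, the same holds for $|y|\le1/n$.

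By Markov's inequality, the $i$-th derivative of $y^2P(y)$ is $O_{i,J}(\varepsilon n^{3i})$ on this interval. Taylor's formula at $0$ now gives $E_j(G)\ll\varepsilon n^{6j+9}$ for $j<J$, and
\[
 P(y)-\sum_{j<J}E_j(G)y^{2j+1}\ll\varepsilon n^{6J+9}y^{2J+1}\qquad(0<y\le1/n).
\]
Together with \eqref{polyapprox}, this proves the claim for $L\ge n^2$. For $L<n^2$ it follows from the hypothesis and the bounds for $E_j(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
We may assume $A=1$. By Lemma~\ref{count} and \eqref{A1}, the region $j\le\rho<j+1$, $2^{-i-1}<\vartheta\le2^{-i}$ contributes $O(e^{-\kappa|j|}2^{-\kappa i}(L+|j|))$ to $I_h(|F|)$. Hence $I_h(|F|)\ll L$, and the complement of $\Omega_R$ contributes $O(LR^{-\kappa/2})$. The same bounds hold for $I$, without the factor $L$.

Let $0\le\chi_R\le1$ be equal to $1$ on $\Omega_R$ and to $0$ outside $\Omega_{2R}$, with Lipschitz constant $O(R)$. In the regular case we take it to depend on $\rho$ only. The norm of $F\chi_R$ in $C^{0,\kappa}(\X)$ is $O(R^{C_\kappa})$. Convolve $F\chi_R$ with Fej\'er kernels of order $K$ in $a$ and $b$, and with a smooth mollifier of width $1/K$ in $\rho$. The result $F_K$ differs from $F\chi_R$ by $O(R^{C_\kappa}K^{-\kappa})$, and it vanishes for $|w|>6R$.

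Take $R$ to be a small power of $K$. Then for some $\delta=\delta(\kappa)\in(0,1)$ and all large $K$, we have $2F_K\in\mathcal T_K$ and
\[
 |I(F-F_K)|+L^{-1}|I_h(F-F_K)|\ll K^{-\delta}\qquad\text{for all }h\le\tfrac12 .
\]
Put $G_{i_0}=F_{2^{i_0}}$, and $G_i=F_{2^i}-F_{2^{i-1}}$ for $i>i_0$, with $i_0$ large. Proposition~\ref{markov} applies to $G_i$ with $K=2^i$ and $\varepsilon\asymp2^{-\delta i}$. Summing over $i$ gives the expansion, with $E_j(F)=\sum_iE_j(G_i)$. The $E_j$ are linear because the coefficients of an asymptotic expansion are unique.

Suppose finally that $F$ is regular. If $F$ is a trigonometric polynomial in $a,b$, then \eqref{E0} follows by letting $K\to\infty$ in the finite sum for $E_0(F_K)$. In general, the difference between $F$ and its Fej\'er means in $a,b$ is admissible with exponent $\kappa/2$ and a constant that tends to zero. So \eqref{E0} follows from the bound for $E_0$.
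\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:p1}

Put $x=w+w'$ and $y=w-w'$. Then $x\perp y$, $|x|^2+|y|^2=4|w|^2$ and $|x||y|=2|w|^2|\sin\theta|$. We have $g_v=q\Delta$, where
\[
 \Delta(x,y)=f(v+x)f(v+y)-f(v)f(v+x+y).
\]
The group $\mathcal G$ acts by changing the signs of $x$ and $y$, and it preserves $q$, $I$ and $I_h$. So we may replace $g_v$ by its average $\bar g_v=q\bar\Delta$ over $\mathcal G$.

Suppose that $|y|\le|x|$; the other case is symmetric. Since $\Delta(x,0)=0$, the sum $\Delta(x,y)+\Delta(x,-y)$ is a second difference in $y$. Each product in $\Delta$ has a factor evaluated at distance at least $|w|$ from $v$. Treating $|y|\le1$ and $|y|>1$ separately, we get $\bar\Delta\ll(1+|w|)^{-N}|y|^\sigma$. Therefore
\[
 \bar g_v\ll|w|^{\gamma+\sigma}(1+|w|)^{-N}|\sin\theta|^{\sigma-\nu},
\]
locally uniformly in $v$. For fixed $h$ the same bound holds for $g_v$ at the nodes, because $|y|\ge h$ unless $y=0$. So the sum defining $Q^h$ converges absolutely.

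By the conditions on the parameters, $\bar g_v$ satisfies \eqref{A1} with $\vartheta=|\sin\theta|$ and $\kappa$ small. Condition \eqref{A2} is clear, and $A\ll\|f\|^2$ in the norm of \eqref{hyp}. Theorem~\ref{equi} now gives the expansion, with $Q_j(f,f)(v)=4E_j(\bar g_v)$. In particular $Q_0(f,f)(v)$ is a continuous quadratic form in $f$.

It remains to find one $f_0\ge0$ at which this form is nonzero. It is then nonzero at $f+\varepsilon f_0$ for all small $\varepsilon>0$, whatever $f$ is.

Choose a nonzero real $x_0$ and a nonzero imaginary $y_0$ such that $q>0$ at the collision $(x,y)=(x_0,y_0)$. Let $f\ge0$ be smooth, positive at $v+x_0$ and $v+y_0$, and supported in small discs around these points. Then $f(v)=0$, so $g_v\ge0$ and $I(g_v)>0$. The support of $g_v$ is compact in $\X$ and avoids $\sin\theta=0$, so $g_v$ is regular. On this support $e^{4i(a+b)}=(x/|x|)^8$ is close to $1$. Hence $I(g_ve^{-4i(a+b)})\ne0$.

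Rotating $f$ about $v$ by an angle $\varphi$ replaces $g_v$ by $g_v^\varphi=g_v(\rho,a-\varphi,b-\varphi)$. By \eqref{E0} and bounded convergence,
\[
 \frac1{2\pi}\int_0^{2\pi}E_0(g_v^\varphi)e^{8i\varphi}d\varphi=\frac{4\mathfrak c_1}{\pi^{3/2}}\,I\big(g_ve^{-4i(a+b)}\big)\ne0 .
\]
So some rotation of $f$ serves as $f_0$. \qed

\section{The gaps between the nodes}\label{sec:gaps}

Let $\mathcal S\subset\X$ be the shell $0\le\rho<1$, and let $d_h$ be the distance in $\X$ to the nearest node.

\begin{prop}\label{gaps}
For small $h$ we have $d_h\ll\sqrt h$ on $\mathcal S$, and $\int_{\mathcal S}d_h^{\,m}\ll_m\varepsilon_m(h)$.
\end{prop}

\begin{proof}
In this proof the letters $q$ and $Q$ denote denominators. We use only the nodes $h(\alpha\beta,\alpha\bar\beta)$. If $a=\phi+\psi$ and $b=\phi-\psi$, these are the points
\[
 (\rho,\phi,\psi)=(\log h|\alpha\beta|,\ \arg\alpha,\ \arg\beta).
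\]
This set is invariant under the exchange of $\phi$ and $\psi$, and under the symmetries of the square acting on either angle. We may thus assume $t=\tan\phi\in[0,1]$. Put $z=e^{\rho+i\psi}$ and $h_t=h\sqrt{1+t^2}$. Let
\[
 \lambda_0=(h^2/L)^{1/3}\le\lambda\le\sqrt h,\qquad\mu=\lambda^3/h^2 .
\]
Taking $\alpha=Q+iP$, we have $h|\alpha|=h_tQ(1+O(|t-P/Q|))$. So for an absolute constant $C_0$:
\begin{quote}
$(*)$ if $|t-P/Q|\le2\lambda$ and $z$ is within $2\lambda$ of the lattice $h_tQ\Z^2$, then $(t,z)$ is within $C_0\lambda$ of one of these nodes.
\end{quote}
Call $(t,z)$ \emph{uncovered} if it is further than $C_0\lambda$ from all of them. Let $M(\lambda)$ be the measure of the uncovered points with $t\in[0,1]$ and $1\le|z|<e$. Put $H=h^{-1/1000}$.

\medskip
\emph{Step 1: $M(\lambda)\ll\mu^{-2}$, and $M(\sqrt h)=0$.}
For $V\ge1$, let $B_V$ be the set of $t\in[0,1]$ that have no fraction of denominator at most $V\lambda/h$ within distance $\lambda$. If $t\in B_V$, Dirichlet's theorem gives a fraction $p/q$ with
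\begin{equation}\label{dir}
 \lambda<\Big|t-\frac pq\Big|<\frac h{Vq\lambda},\qquad\text{and so}\qquad q<\frac h{V\lambda^2}.
\end{equation}
Hence $|B_V|\ll1/(V^2\mu)$, and $B_1$ is empty when $\lambda=\sqrt h$.

By $(*)$, an uncovered point has $t\in B_1$. By symmetry, its angle $\psi$ lies in a fixed set of measure $O(1/\mu)$. This proves both claims. It also shows that for each $t$ the uncovered $z$ have measure $O(1/\mu)$.

\medskip
\emph{Step 2: if $\mu\le H^{1/4}$, then $M(\lambda)\ll(\mu L)^{-2}$.}
The idea is that many lattices $h_tQ\Z^2$ are available in $(*)$, and that they behave like independent ones.

Put $U=\lambda^{-1/2}=h^{-1/3}\mu^{-1/6}$, and let $p/q\le t\le p'/q'$ be consecutive Farey fractions of order $U$. We discard $t$ in two cases.

The first case is $\min(q,q')<U/H$. An arc that ends at $p/q$ has length $O(1/(qU))$, so these $t$ have measure $O(1/H)$.

The second case is that $|\Pi(q'/q)|\le h^{1/2}$ for some nonzero $\Pi\in\Z[X]$ of degree at most $3$ and height at most $H^{20}$. Then $q'/q$ is within $h^{1/6}$ of a complex root of $\Pi$. This leaves $O(H^{80}U^2h^{1/6})$ pairs $(q,q')$. Outside the first case, each pair determines at most one arc, of length at most $H^2/U^2$. The measure discarded is again $O(1/H)$, and $1/H\ll(\mu L)^{-2}$.

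Fix a remaining $t$. Its arc has length $1/(qq')\ge\lambda$, so it contains an interval $\mathcal I\ni t$ of length $\lambda$. Let $P_j/Q_j$ be the reduced fractions in $\mathcal I$ with $UH^2<Q_j\le UH^3$. Write
\[
 (Q_j,P_j)=x_j(q,p)+y_j(q',p'),
\]
with coprime integers $0\le x_j,y_j\le H^4$.

In the coordinates $(x,y)$, the triangle $\{0<Q\le Y,\ P/Q\in\mathcal I\}$ has area $\frac12(Y/U)^2$ and lies in a square of side $D=HY/U$. By M\"obius inversion it contains $3\pi^{-2}(Y/U)^2+O(D\log D)$ primitive points. The main term dominates for $UH^2\le Y\le UH^3$. Hence there are $O(H^6)$ indices $j$, and
\[
 \sum_jQ_j^{-2}\asymp U^{-2}\log H\asymp\lambda L .
\]

Put $s_j=h_tQ_j$, so that $H\le s_j/\lambda\le H^4$. Fix a nonzero smooth function $0\le\chi\le1$ supported in the unit disc, and let
\[
 X_j(z)=\sum_{n\in\Z^2}\chi\Big(\frac{z-s_jn}\lambda\Big).
\]
The terms have disjoint supports. By $(*)$, all the $X_j$ vanish at an uncovered point. The mean values of the $X_j$ over their periods add up to
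\[
 \Sigma=\sum_j\frac{\lambda^2}{s_j^2}\int\chi\asymp\mu L\gg1 .
\]

Consider at most four distinct indices $j$, and integers $|n_j|\le H^5$ which are not all zero. The linear forms $x_j+y_jX$ are pairwise non-proportional. Hence $\Pi=\sum_jn_j\prod_{i\ne j}(x_i+y_iX)$ is a nonzero polynomial, of degree at most $3$ and height at most $H^{20}$. Since $t$ was not discarded,
\begin{equation}\label{nonres}
 \Big|\sum_j\frac{n_j}{s_j}\Big|=\frac{|\Pi(q'/q)|}{h_tq\prod_j(Q_j/q)}\ge\frac{h^{1/2}}{h_tUH^{16}}\ge h^{-1/7}.
\end{equation}

Let $\mathbb E$ denote the average with respect to a fixed smooth, compactly supported probability density which is positive on $|z|\le e$. For $1\le k\le4$, the Fourier coefficient of $X_j^k$ at the frequency $n/s_j$ is $(\lambda/s_j)^2\widehat{\chi^k}(n\lambda/s_j)$. These coefficients have a bounded absolute sum, and those with $|n|_\infty>H^5$ contribute $O(h^{10})$. Apply \eqref{nonres} in each coordinate. For at most four distinct indices, we find that $\mathbb E\prod X_j^{k_j}$ equals the product of the mean values of the $X_j^{k_j}$, up to $O(h^{10})$.

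The fourth central moment is therefore the same as for independent variables with values in $[0,1]$, up to $O(H^{24}h^{10})$. Thus
\[
 \mathbb E\Big(\sum_jX_j-\Sigma\Big)^4\ll\Sigma+\Sigma^2\ll\Sigma^2 .
\]
So the uncovered $z$ have measure $O(\Sigma^{-2})$, as required.

\medskip
\emph{Step 3: if $\mu>H^{1/4}$, then $M(\lambda)\ll\mu^{-2}/V$, where}
\[
 V=\min\big(h^{-c},\,(h/\lambda^2)^{1/7}\big)
\]
\emph{and $c>0$ is a small absolute constant.}
By Step 1 we may assume that $V$ is large and that $t\in B_1$. By \eqref{dir} there is a fraction $p/q$ with $q<h/\lambda^2$ and $|t-p/q|<h/(q\lambda)$. Discard $t$ if $q<h/(V\lambda^2)$ or if $t\in B_V$. These $t$ have measure $O(1/(V\mu))$, so by Step 1 they contribute $O(\mu^{-2}/V)$.

For any other $t$ there is a fraction $P/Q$ within $\lambda$ of $t$ with $\lambda/h<Q\le V\lambda/h$. Put $Y=Q/q$, so that $\mu\le Y\le V^2\mu$. For $1\le j\le\mu/2$,
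\[
 \Big|\frac{P+jp}{Q+jq}-\frac PQ\Big|\le\frac{jq}Q\Big|\frac pq-\frac PQ\Big|\le\frac jQ\cdot\frac{2h}\lambda\le\lambda .
\]
So $(*)$ applies to the lattices $s_j\Z^2$, where now $s_j=h_t(Q+jq)\le3V\lambda$. It shows that $(t,z)$ is covered if some $z/s_j$ lies in $[0,1/(3V)]^2$ modulo $\Z^2$.

Suppose that $|n\cdot z|>V^7\lambda$ for all $n\in\Z^2$ with $0<|n|_\infty\le V^3$. For such $n$ we have
\[
 \frac{n\cdot z}{s_j}=\frac{TY}{Y+j},\qquad T=\frac{n\cdot z}{h_tQ},\qquad V^6\ll|T|\le h^{-1}\le Y^{4000}.
\]
By van der Corput's inequality, the average of $e(n\cdot z/s_j)$ over $j$ is $O(V^2(\mu^{-\delta}+V^{-6}))$. This is $O(V^{-4})$ if $c$ is small enough. The discrepancy of the points $z/s_j$ is then $O(V^{-3})$, which is less than $1/(3V)^2$. So $(t,z)$ is covered.

The excluded $z$ have measure $O(V^{13}\lambda)$. Since $|B_1|\ll1/\mu$, they contribute
\[
 \ll\mu^{-1}V^{13}\lambda=\mu^{-2}V^{13}(\lambda^2/h)^2\le\mu^{-2}/V .
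\]

\medskip
\emph{Step 4: summation.}
Step 1 gives $d_h\ll\sqrt h$. Moreover
\[
 \int_{\mathcal S}d_h^{\,m}\ll\lambda_0^m+\sum_\lambda\lambda^mM(\lambda),
\]
where $\lambda$ runs over the $O(L)$ dyadic values in $[\lambda_0,\sqrt h]$.

Let $m\le5$. The terms of Step 2 are $O(\lambda_0^m(\lambda_0/\lambda)^{6-m})$, with sum $O(\lambda_0^m)$. The terms of Step 3 are $O(h^{2m/3}\mu^{m/3-2})$, which is smaller than $\lambda_0^m$ by a power of $h$.

Let $m\ge6$. Then $\lambda_0^m\le h^{m/2+1}$ and $\lambda^m\mu^{-2}\le h^{m/2+1}$. The extra factors $L^{-2}$ of Step 2 have a bounded sum, and so do the factors $1/V\le h^c+(\lambda^2/h)^{1/7}$ of Step 3.
\end{proof}

\section{Proof of Theorem~\ref{opt}}\label{sec:p2}

\subsection{The lower bound}

By Lemma~\ref{count}, the shell $\mathcal S$ contains $O(h^{-2}L)$ nodes. Divide it into congruent boxes with sides comparable to $\lambda_0=(h^2/L)^{1/3}$, so small that at least half of them contain no node. Put a bump of height $c\lambda_0^m$ in each empty box. The sum $F$ of the bumps lies in $\mathcal B_m$, and $I(F)\gg\lambda_0^m$. This proves (b) for $m\le5$.

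For $m\ge6$, let $\lambda=\sqrt h/6$. With $a=\phi+\psi$ and $b=\phi-\psi$, consider the region
\[
 0<\rho<1,\qquad\lambda<\phi<2\lambda,\qquad\lambda<\psi-\tfrac\pi4<2\lambda .
\]
Suppose that it contains a node $\frac h2(\alpha\beta,\alpha\bar\beta)$. Then $\arg\alpha\equiv\phi$ and $\arg\beta\equiv\psi$ modulo $\pi$. The point $\alpha$ is off the real axis, so $2\lambda|\alpha|\ge1$. The point $\beta$ is off the diagonal, so $2\lambda|\beta|\ge1/\sqrt2$. Hence $|w|\ge h/(8\sqrt2\,\lambda^2)>e$, a contradiction. A bump $F$ of height $c\lambda^m$ in this region has $I(F)\gg\lambda^{m+2}\gg h^{m/2+1}$. This completes the proof of (b).

\subsection{The weights}

Divide the unit cube into $n^3$ equal cubes, and pick any point $x_i$ in each. As $n\to\infty$, the form $n^{-3}\sum p(x_i)\tilde p(x_i)$ on polynomials of degree less than $m$ tends to the $L^2$ inner product, uniformly in the choice of the points. So for some $n=n(m)$ there is always such a polynomial $u$, with $|u|\le\frac12$ on the cube, for which
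\[
 n^{-3}\sum_i(1+u(x_i))\,p(x_i)=\int p\qquad(\deg p<m).
\]
This is a quadrature rule with positive weights.

View $\mathcal S$ as a half-open box. Call a box \emph{full} if each of its $n^3$ congruent sub-boxes contains a node. By Proposition~\ref{gaps}, $\mathcal S$ is full when $h\le h_0$, for some small $h_0$. Starting from $\mathcal S$, split a box into eight congruent parts whenever all eight are full. The process stops, because $\mathcal S$ contains finitely many nodes.

A final box $B$, of diameter $\lambda_B$, is full. It also contains a box of comparable size without nodes, so $\lambda_B^{m+3}\ll\int_Bd_h^{\,m}$. On each final box, apply the rule above to $Fe^{2\rho}/2\pi$. By Taylor's formula and Proposition~\ref{gaps}, we obtain nonnegative weights on $\mathcal S$ with error
\begin{equation}\label{shell}
 \ll\|F\|_{C^m(\mathcal S)}\sum_B\lambda_B^{m+3}\ll\|F\|_{C^m(\mathcal S)}\,\varepsilon_m(h).
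\end{equation}

A dilation maps the shell $j\le\rho<j+1$ onto $\mathcal S$ and replaces $h$ by $he^{-j}$. We use the corresponding weights if $he^{-j}\le h_0$, and zero weights otherwise. For $F\in\mathcal B_m$ the total error is
\[
 \ll\sum_{j\ge0}e^{-j}\varepsilon_m(he^{-j})+\sum_{j<0,\ he^{-j}\le h_0}e^{(2+\omega)j}\varepsilon_m(he^{-j})+h^{2+\omega}.
\]
In the second sum, $\varepsilon_m(he^{-j})\ll\varepsilon_m(h)e^{\tau_m|j|}(1+|j|)^2$. Since $2+\omega>\tau_m$, the total is $O(\varepsilon_m(h))$.

Now average the weights over $\mathcal G$, which preserves $I$ and $\mathcal B_m$. Finally add $h^m$ times the weights of $I_h$. This makes every weight positive, and it changes the error by $O(h^m)=O(\varepsilon_m(h))$. \qed

\subsection{Proof of Corollary~\ref{coll}}

We may assume $q\not\equiv0$. We have $g_v=q\Delta$, where $\Delta$ is a $C^m$ function of $(w,w')\in\R^4$. Let $\mathcal P$ be the space of restrictions to $\X$ of the polynomials in $(w,w')$ of degree less than $m$. It is invariant under dilations.

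Take a small $h_1\le h_0$, and let $j_0$ be the least integer with $he^{-j_0}\le h_1$. On the shells $j\ge j_0$ use the weights of \eqref{shell}. On the ball $\rho<j_0$ use those of $I_h$.

Dilate the ball, and each shell with $j<0$, to unit size. On each of these regions, the integral of $qp\tilde p$ is a positive definite form on $\mathcal P$. The rule reproduces this form as closely as we wish if $h_1$ is small. For the shells this follows from \eqref{shell}, and for the ball from the remark after Theorem~\ref{equi}. As before, we can multiply the weights by $1+u$, with $u\in\mathcal P$ and $|u|\le\frac12$, so that the rule becomes exact on $q\mathcal P$. On the shell $j$ we have $u=O(\varepsilon_m(he^{-j}))$, so \eqref{shell} remains valid.

In the region $\rho<0$ we may now subtract from $\Delta$ its Taylor polynomial of degree $m-1$ at the origin, without changing the error. The derivatives of the new integrand in $(\rho,a,b)$, up to order $m$, are $O(|w|^m)$. The summation above then applies with $\omega=m$, and the ball contributes $O(h^{m+2})$. Averaging the weights over $\mathcal G$ amounts to replacing $\Delta$ by $\bar\Delta$, which is equally smooth. \qed

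\section{Some examples and remarks}\label{sec:rem}

Hypothesis \eqref{hyp} covers constant kernels and hard discs, for which $q$ is proportional to $|w-w'|$. It also covers the kernels $|w|^\gamma|\theta|^{-\nu}$ with $1<\nu<3$, which are mentioned in \cite{FKW} as the model for power law forces. In all these cases, halving the error of $Q^h$ requires, asymptotically, that $h$ be replaced by $h^4$.

The leading term \eqref{E0} splits according to
\[
 2\cos4ka\,\cos4kb=\cos4k\theta+\cos4k(a+b).
\]
The first part acts as a change of the angular kernel. The second depends on the orientation of the lattice, and it is the one we used in Section~\ref{sec:p1}. Thus the model breaks rotational invariance already at order $L^{-1/2}$.

The two regimes in Theorem~\ref{opt} have different causes. For $m\le5$ the error is set by the total number of nodes, which is of order $h^{-2}\log(1/h)$ in a shell. The same logarithm appears in the lattice sums studied by Faou, Germain and Hani \cite{FGH} for the cubic Schr\"odinger equation. For $m\ge6$ the error is set by empty tubes of width $\sqrt h$.

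One might also admit collisions whose centre is not a lattice point. These are nodes for the mesh $h/2$, so the lower bound of Theorem~\ref{opt} holds for them as well.

Theorem~\ref{opt} is optimal among all $C^m$ integrands, which is the form in which \cite{FKW} state their hypothesis. For a fixed kernel the integrands $g_v$ form a smaller class, since they are built from products of values of $f$. We do not know whether Corollary~\ref{coll} is optimal for that class. Finally, our results concern consistency only. We have not studied the convergence of solutions or the cost of computing the weights.

\begin{thebibliography}{99}

\bibitem{Br} S. Brechtken, \emph{Classification of lattice group models, high order discretizations of Boltzmann's collision operator and parallelization}, dissertation, TU Ilmenau, 2014.

\bibitem{BS} S. Brechtken and T. Sasse, Normal, high order discrete velocity models of the Boltzmann equation, \emph{Comput. Math. Appl.} 75 (2018).

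\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, A new approach to strong convergence, arXiv:2405.16026.

\bibitem{Col} M. D. Coleman, A zero-free region for the Hecke $L$-functions, \emph{Mathematika} 37 (1990), 287--304.

\bibitem{DT} M. Drmota and R. F. Tichy, \emph{Sequences, discrepancies and applications}, Lecture Notes in Math. 1651, Springer, 1997.

\bibitem{EH} P. Erd\H os and R. R. Hall, On the angular distribution of Gaussian integers with fixed norm, \emph{Discrete Math.} 200 (1999), 87--94.

\bibitem{FKW} L. Fainsilber, P. Kurlberg and B. Wennberg, Lattice points on circles and discrete velocity models for the Boltzmann equation, \emph{SIAM J. Math. Anal.} 37 (2006), 1903--1922.

\bibitem{FGH} E. Faou, P. Germain and Z. Hani, The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation, \emph{J. Amer. Math. Soc.} 29 (2016), 915--982.

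\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{KK} I. K\'atai and I. K\"ornyei, On the distribution of lattice points on circles, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 19 (1976), 87--91.

\bibitem{KS} D. Krieg and M. Sonnleitner, Random points are optimal for the approximation of Sobolev functions, arXiv:2009.11275.

\bibitem{MPR} C. Mouhot, L. Pareschi and T. Rey, Convolutive decomposition and fast summation methods for discrete-velocity approximations of the Boltzmann equation, arXiv:1201.3986.

\bibitem{PSB} A. Palczewski, J. Schneider and A. V. Bobylev, A consistency result for a discrete-velocity model of the Boltzmann equation, \emph{SIAM J. Numer. Anal.} 34 (1997), 1865--1883.

\bibitem{PH} V. Panferov and A. Heintz, A new consistent discrete-velocity model for the Boltzmann equation, \emph{Math. Methods Appl. Sci.} 25 (2002), 571--593.

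\bibitem{RS} F. Rogier and J. Schneider, A direct method for solving the Boltzmann equation, \emph{Transport Theory Statist. Phys.} 23 (1994), 313--338.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
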